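\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title{Level sets of the massive Gaussian free field: the massless limit and its exponent.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_*(m)$ be the critical level for percolation of the level sets of the Gaussian free field (GFF) of mass $m$ on $\Z^d$, $d\geq3$. We prove that $|h_*(m)-h_*(0)|\leq m^{1/\nu+o(1)}$ as $m\to0$, where $\nu=\max\{2/(d-2),1/2\}$ is the predicted correlation length exponent of the massless model. On $\Z^3$ the bound reads $C\sqrt{m\log(1/m)}$. It holds for the discrete GFF, whose critical level is not known explicitly, and for the metric graph GFF. On the metric graph we also prove a matching lower bound, which determines the exponent in every dimension. The proof needs no bound on the correlation length. It rests on showing that the field is close to typical around the bottleneck of a best crossing.
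\end{abstract}

\subjclass[2020]{60G15; 60G60; 60K35; 82B43}
\keywords{critical exponent; first passage set; Gaussian free field; level-set percolation; metric graph}
\maketitle

\section{Introduction}

This article is about percolation of the level sets of the Gaussian free field (GFF) in dimension $d\geq3$. We ask how far the critical level moves when the long-range correlations of the field are cut off by a small mass.

Consider the points that can be reached from the boundary of a domain along a path on which the field stays above a given level. In the plane, Aru, Lupu and Sep\'ulveda \cite{ALS} showed that this first passage set of the metric graph GFF has a scaling limit, whatever the level. On $\Z^d$, $d\geq3$, there is instead a phase transition. The first passage set of a large box has positive density below a critical level $h_*$, and vanishing density above it.

On the metric graph this transition is well understood, thanks to exact formulas. The critical level is $0$ \cite{Lupu}, and several critical exponents have been computed \cite{DPR23,CD1,CD2}. They agree with the value
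\begin{equation}\label{nu}
\nu=\frac{2}{d-2}\quad(3\leq d\leq6),\qquad\nu=\frac12\quad(d\geq6)
\end{equation}
of the correlation length exponent, which was predicted by Weinrib and Halperin \cite{WH,Wei}.

The same exponents are expected for the discrete GFF, but there the exact formulas are lost. One knows that $0<h_*<\infty$ \cite{BLM,RS,DPR18}, and Duminil-Copin, Goswami, Rodriguez and Severo \cite{DGRS} proved that the transition is sharp. On $\Z^3$, the length $|h-h_*|^{-2}$ appears in large deviation estimates at a fixed level $h\neq h_*$ \cite{GRS}. Little is known about the limit $h\to h_*$; see \cite{Mui} for a lower bound on the density. The recent progress on critical Bernoulli percolation \cite{KN,WY,Feng} relies on correlation inequalities that are not available for the GFF.

A mass $m$ suppresses the fluctuations of the field beyond the length $1/m$. Write $h_*(m)$ for the critical level of the massive field, studied in \cite{Rod}. Scaling theory suggests that a level $h$ feels the mass when $1/m$ is smaller than $|h-h_*|^{-\nu}$, so that $|h_*(m)-h_*(0)|\approx m^{1/\nu}$. The convergence $h_*(m)\to h_*(0)$ can be deduced from \cite{DGRS} and finite-size criteria, but we know of no published rate.

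Our main result, Theorem \ref{Main}, is the upper bound in this prediction: \textit{in every dimension $d\geq3$, for the discrete GFF as well as for the metric graph GFF,}
\[
|h_*(m)-h_*(0)|\leq C\,m^{1/\nu}\sqrt{\log(1/m)},
\]
\textit{with $\nu$ as in \eqref{nu}, and with one more factor $\sqrt{\log(1/m)}$ when $d=6$.} In other words, the phase at level $h$ is decided by the correlations at distances below $|h-h_*|^{-\nu+o(1)}$ (Corollary \ref{Length}). We also show that \textit{on the metric graph the exponent is exact: $-h_*(m)=m^{1/\nu+o(1)}$} (Corollary \ref{Exact}).

The exponent has a simple origin. The massive and the massless field can be coupled so that they differ by about $m^{1/\nu}$ at a typical site. The difficulty is that the difference is unbounded. It is much larger on rare regions of diameter $1/m$, and near criticality these regions could be precisely the ones that decide connections. We rule this out without any information on the correlation length. To do so we differentiate the height of a best crossing with respect to the mass. The derivative is a local average of the field around the bottleneck of the crossing. We show that the mean of this average is at most $C\sqrt{\log(1/m)}$ standard deviations away from zero in the harmful direction. The reason is that opening or closing a box has at most polynomially more effect than a change of level.

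The closest earlier work is \cite{DGRS}, and we follow its general plan. That paper interpolates between the GFF and finite-range fields, in the spirit of Aizenman and Grimmett \cite{AG}, and compares pivotal boxes with pivotal sites using lower bounds on both connection and disconnection; see also \cite{Sev}. There the comparison comes from a multi-scale construction of bridges. Here it comes from a short argument by positive association (Lemma \ref{Assoc}), which loses only a polynomial factor. Moreover, we rescale the Fourier modes of the field rather than adding independent ones, and this is what produces the exponent \eqref{nu} in all dimensions. Other borrowed ideas are credited where they are used.

The result does not settle the conjecture that the two models have the same exponents. For the discrete GFF we prove no lower bound on $|h_*(m)-h_*(0)|$. Nor do we prove a polynomial bound on the length at which crossing probabilities become close to $0$ or $1$, or the absence of percolation at $h_*$.

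The sections are arranged as follows.

Section \ref{SecPrelim} sets up the two models, couples the different masses, and gives the association and renormalization lemmas.

Section \ref{SecPoly} contains polynomial lower bounds on connection and disconnection probabilities near the critical level.

In Section \ref{SecConv} we estimate the field at the bottleneck and prove the main theorem.

Section \ref{SecConseq} proves the lower bound on the metric graph and draws the consequences.

\section{Preliminaries}\label{SecPrelim}

Throughout, $d\geq3$. The constants $c,C\in(0,\infty)$ depend only on $d$, and unnumbered ones may change from line to line. We write $|x|$ for the sup norm, $B_r(x)=\{y\in\Z^d:|y-x|\leq r\}$, $B_r=B_r(0)$ and $\partial B_r=\{|y|=r\}$.

\subsection{The massive field on the lattice and on the metric graph}

Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. For $m\in[0,1]$, the GFF of mass $m$ is the centred Gaussian field $\phi$ on $\Z^d$ with covariance $G_m=(m^2-\Delta)^{-1}$. We use the standard bounds
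\begin{equation}\label{Green}
0\leq G_m(x,y)\leq\frac{Ce^{-2c_1m|x-y|}}{1+|x-y|},\qquad G_m(x,x)\geq\frac1{2d+1},\qquad\sum_yG_m(x,y)=m^{-2}.
\end{equation}

For finite $U\subset\Z^d$, the Markov property gives $\phi=\psi^U+u^U$. The field $u^U$ is a function of $\phi|_{U^c}$. The field $\psi^U$ is independent of $\phi|_{U^c}$, and its covariances lie between $0$ and $G_m$. Disjoint non-adjacent sets give independent fields $\psi^U$. The variance of $u^U(x)$ is at most $\max_{y\notin U}G_m(x,y)$. Hence, for $U=B_{a+r}$ with $a,r\geq1$,
\begin{equation}\label{Harm}
\P\Big(\max_{B_a}|u^U|>t\Big)\leq Ca^d\exp\big(-ct^2re^{2c_1mr}\big).
\end{equation}

The metric graph GFF $\tilde\phi$ is obtained by running independent standard Brownian bridges of length one along the edges \cite{Lupu}, so that the mass is carried by the vertices. To treat both models at once, give each edge $e=\{x,y\}$ the \textit{height}
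\[
\ell_e=\frac{\phi_x+\phi_y}{2}-\frac12\sqrt{(\phi_x-\phi_y)^2+\rho_e^2}.
\]
In the \textit{discrete model}, $\rho_e=0$ and so $\ell_e=\phi_x\wedge\phi_y$. In the \textit{metric graph model}, $\rho_e=\sqrt{-2\log\Phi(\zeta_e)}$, where the $\zeta_e$ are independent standard Gaussians and $\Phi$ is their distribution function. Then $\P(\ell_e\leq h\mid\phi)=e^{-2(\phi_x-h)(\phi_y-h)}$ for $h\leq\phi_x\wedge\phi_y$, which is the law of the minimum of the bridge. Since $\Phi'\leq\Phi\sqrt{-2\log\Phi}$, the map $\zeta_e\mapsto\rho_e$ is $1$-Lipschitz. Until Section \ref{SecConseq}, every statement applies to both models.

We call the variables $\phi_x$ and $\zeta_e$ the \textit{coordinates}, and write $\P_m$ for their law. Heights are increasing Lipschitz functions of the coordinates. Adding $t\geq0$ to all the $\phi_x$ raises every height by $t$. Adding $t$ to all the $\zeta_e$ raises every height by at most $t/2$.

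The height of a path is the least height of its edges. We write $T(A,B)$ for the greatest height of a path from $A$ to $B$, and $T_U(y,y')$ for the greatest height of a path from $y$ to $y'$ inside $U$. The sets $U$ and $B^c$ will always be finite, so these are Lipschitz functions of finitely many coordinates. Let $\theta_m(h)$ be the probability that $0$ lies on an infinite path of height at least $h$, and set
\[
h_*(m)=\sup\{h:\theta_m(h)>0\},\qquad h_*=h_*(0).
\]
The level $h_*$ is finite in the discrete model \cite{BLM,RS}, and equals $0$ on the metric graph \cite{Lupu}.

\subsection{Coupling the masses}

For $0<m\leq1/2$, put
\[
\sigma(m)=\begin{cases}m^{(d-2)/2}&d\leq5,\\ m^2\sqrt{\log(1/m)}&d=6,\\ m^2&d\geq7,\end{cases}
\qquad\qquad\eps(m)=\sigma(m)\sqrt{\log(1/m)}.
\]
Let $W$ be a family of independent standard Gaussians indexed by $\Z^d$. We realize all the fields together as $\phi^m=(m^2-\Delta)^{-1/2}W$, with the same variables $\zeta$.

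\begin{lemma}[Derivative in the mass]\label{Coupling}
For $0<m\leq1/2$, the map $m\mapsto\phi^m_x$ is differentiable in $L^2$, with derivative $-mZ_x$, where $Z_x=\sum_yG_m(x,y)\phi^m_y$. We have $c\leq\|Z_x\|_2\leq Cm^{-2}\sigma(m)$. Moreover, for $K,N\geq1$,
\begin{equation}\label{Sandwich}
\P\Big(\max_{B_N}|\phi^m-\phi^0|>K\eps(m)\Big)\leq CN^dm^{cK^2}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier symbol of $-\Delta$ is $\lambda(k)=2\sum_i(1-\cos k_i)$, which is comparable to $|k|^2$ on $[-\pi,\pi]^d$. Differentiating the symbol $(m^2+\lambda)^{-1/2}$ gives the first claim. The second follows from $\|Z_x\|_2^2=(2\pi)^{-d}\int(m^2+\lambda(k))^{-3}dk$. As $1/\lambda$ is integrable, $\phi^m_x\to\phi^0_x$ in $L^2$ when $m\to0$. Thus $\|\phi^m_x-\phi^0_x\|_2\leq C\int_0^m\sigma(t)\,dt/t\leq C\sigma(m)$, and \eqref{Sandwich} is a union bound.
\end{proof}

\subsection{A consequence of positive association}

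By Pitt's theorem \cite{Pitt}, square-integrable increasing functions of a Gaussian vector with non-negative covariances are non-negatively correlated. The next lemma uses this twice. The second use is Newman's way of bounding covariances of associated variables \cite{New}.

\begin{lemma}[Effect of a local modification]\label{Assoc}
Let $X$ be a non-degenerate Gaussian vector with covariances $\Sigma_{ij}\geq0$. Let $F,F'$ be bounded increasing functions, with $F$ Lipschitz. Let $g$ take values in $[0,1]$, depend only on the coordinates in a set $J$, and be $\Lambda$-Lipschitz in each of them. Assume that $F=F'$ on $\{g>0\}$. If $g$ is increasing, then
\[
\E[g]\,\E[F'-F]\leq\Lambda\sum_{i\in J}\sum_j\Sigma_{ij}\,\E[\partial_jF].
\]
If $g$ is decreasing, the same bound holds for $\E[g]\,\E[F-F']$.
\end{lemma}

\begin{proof}
If $g$ is increasing, then $\E[Fg]=\E[F'g]\geq\E[F']\E[g]$, so $\E[g]\E[F'-F]\leq\Cov(F,g)$. If $g$ is decreasing, we get in the same way $\E[g]\E[F-F']\leq-\Cov(F,g)$. Both functions $\Lambda\sum_{i\in J}X_i\pm g$ are increasing, whence $|\Cov(F,g)|\leq\Lambda\sum_{i\in J}\Cov(F,X_i)$. Gaussian integration by parts gives $\Cov(F,X_i)=\sum_j\Sigma_{ij}\E[\partial_jF]$.
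\end{proof}

\subsection{Renormalization}

We need the usual renormalization with sprinkling \cite{RS,PR}, with an explicit amount of sprinkling. Call a family of events $(E_s)_{s\geq0}$ \textit{stable} if $(\phi,\zeta)\in E_{s+t}$ and $\|u\|_\infty\leq t$ imply $(\phi+u,\zeta)\in E_s$. Given a scale $r$, a vertex $x\in r\Z^d$ is \textit{$s$-good} if the translate of $E_s$ by $x$ occurs, and \textit{$s$-bad} otherwise. A $*$-path in $r\Z^d$ is a path with steps of sup norm $r$. Put $\kappa=4d+5$.

\begin{lemma}[Finite-size criterion]\label{Renorm}
There are $c_0\in(0,1/2)$ and $r_0$ with the following property. Let $m\in[0,1]$ and $r\geq r_0$, and let $(E_s)$ be a stable family depending on the coordinates in $B_{\kappa r}$. Suppose that
\[
\P_m(E_{s_0})\geq1-c_0,\qquad\text{where }s_0=r^{-1/4}e^{-c_1mr}.
\]
Then almost surely there is no infinite $*$-path of $0$-bad vertices, and there is an infinite nearest-neighbour path of $0$-good vertices.
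\end{lemma}

\begin{proof}
Let $l=10(\kappa+5)$, $L_k=l^kr$ and $s_k=2^{-k}s_0$. Let $H_k(x,s)$ be the event that a $*$-path of $s$-bad vertices joins $B_{L_k}(x)$ to $B_{2L_k}(x)^c$. It depends on the coordinates in $B_{(\kappa+3)L_k}(x)$. Put $p_k=\P_m(H_k(0,s_k))$, so that $p_0\leq3^dc_0$.

Looking at the two ends of the path, we see that $H_{k+1}(0,s)$ implies $H_k(x_1,s)\cap H_k(x_2,s)$ for one of at most $C_0$ pairs $x_1,x_2\in L_k\Z^d$ with $|x_1-x_2|\geq(l-2)L_k$. Use the Markov property in $U_i=B_{(\kappa+4)L_k}(x_i)$. By \eqref{Harm}, we have $|u^{U_i}|\leq s_{k+1}/2$ on $B_{(\kappa+3)L_k}(x_i)$ except with probability
\[
q_k\leq CL_k^d\exp\big(-c(l/4)^k\sqrt r\big).
\]
When this bound on $u^{U_i}$ holds, $H_k(x_i,s_{k+1})$ for $\phi$ implies $H_k(x_i,3s_{k+1}/2)$ for $\psi^{U_i}$, which implies $H_k(x_i,s_k)$ for $\phi$. As $\psi^{U_1}$ and $\psi^{U_2}$ are independent,
\[
p_{k+1}\leq C_0\big((p_k+q_k)^2+2q_k\big)\leq C_0(p_k^2+5q_k).
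\]
For $c_0$ small and $r_0$ large, induction gives $p_k\leq(2C_0)^{-1}2^{-2^k}$. This proves the first claim.

Suppose that the $0$-good vertices of a coordinate plane form only finite clusters. By planar duality, every box in this plane is then surrounded by a $*$-circuit of $0$-bad vertices. A circuit around $0$ that meets a fixed half-axis at a distance in $[L_{k+1},L_{k+2}]$ makes $H_k(x,0)$ occur for one of $l^2+1$ points $x$. By the Borel--Cantelli lemma, this happens for only finitely many $k$.
\end{proof}

\section{Polynomial estimates near the critical level}\label{SecPoly}

In this section we show that two points can be joined just below $h_*$, and that a box can be isolated just above $h_*$, both at polynomial cost.

\begin{prop}\label{Poly}
There are constants $C_1,C_2\geq1$ and $C$ such that the following holds for all small $m>0$, with $r=\lceil m^{-9}\rceil$ and $R=r^{C_1}$.
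\begin{enumerate}
\item For all $y,y'\in B_r$, we have $\P_m\big(T_{B_{2r}}(y,y')\geq h_*-C_2\eps(m)\big)\geq m^C$.
\item We have $\P_m\big(T(B_r,B_R^c)\leq h_*+C_2\eps(m)\big)\geq m^C$.
\end{enumerate}
\end{prop}

The proposition is deduced from two lemmas on the massless field. The first uses the reflection argument of Cerf \cite[Lemma 6.1]{Cerf}, as in \cite{DGRS}. The second is a quantitative form of an implication proved in \cite{DGRS}, namely that very likely crossings force percolation after sprinkling. Its proof merges clusters shell by shell, following Benjamini and Tassion \cite{BT}.

\begin{lemma}[Joining two points]\label{Join}
Let $r$ be large and $h\leq h_*+1$. If $\P_0(T(B_r,B_{3r}^c)\geq h)\geq c_0$, then
\[
\P_0\big(T_{B_{2r}}(y,y')\geq h\big)\geq r^{-5d^2}\qquad\text{for all }y,y'\in B_r.
\]
The hypothesis is satisfied for $h=h_*-r^{-1/4}$.
\end{lemma}

\begin{lemma}[Isolating a box]\label{Isolate}
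There is an integer $C_1$ such that for all large $r$,
\[
\P_0\Big(T(B_r,B^c_{r^{C_1}})<h_*+(2d+2)r^{-1/4}\Big)\geq r^{-C_1}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Poly}]
For small $m$ we have $(2d+2)r^{-1/4}\leq m^2\leq\eps(m)$. The events in the two lemmas depend on the coordinates in $B_{R+1}$. Both $R$ and the inverse probabilities of these events are bounded by a power of $1/m$. It remains to apply \eqref{Sandwich} with $K$ a large constant, and to take $C_2=K+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Join}]
All paths in this paragraph have height at least $h$. By a union bound, $0$ is joined to $B_{2r}^c$ with probability at least $cr^{-d}$. Let $1\leq k\leq r$. By a second union bound and symmetry, some $z\in\partial B_k$ with $z_1=k$ is joined to $0$ inside $B_k$ with probability at least $cr^{-2d}$. Reflect in the hyperplane $\{x_1=k\}$ and use association. This shows that $0$ is joined to $2ke_1$ inside $B_k\cup B_k(2ke_1)$ with probability at least $cr^{-4d}$. We now go from $y$ to $y'$ one coordinate at a time, with one extra edge when the difference is odd. By association, the probability is at least $(cr^{-4d})^d\geq r^{-5d^2}$.

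For the last claim, let $h<h_*$ and $E_s=\{T(B_r,B_{3r}^c)<h-s\}$. An infinite path of height at least $h$ gives an infinite $*$-path of $0$-bad vertices. Lemma \ref{Renorm} therefore shows that $\P_0(T(B_r,B_{3r}^c)\geq h-r^{-1/4})>c_0$. Let $h\uparrow h_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Isolate}]
Put $\delta=r^{-1/4}$, $n=2d+2$, $h_0=h_*+n\delta$ and $h_1=h_0-\delta$. Let $L=r^b$, where the integer $b$ is chosen below. It is enough to obtain a contradiction, for large $r$, from
\begin{equation}\label{Contra}
\P_0\big(T(B_r,B_{2nL}^c)<h_0\big)\leq L^{-3d}.
\end{equation}
Let $V_k=B_{(n-k)L}$ for $0\leq k\leq2d$. Let $\mathcal E$ be the event that $T(B_r(x),B_{2nL}(x)^c)\geq h_0$ for all $x\in V_0$. Then $\P_0(\mathcal E^c)\leq CL^{-2d}$.

We will choose deterministic numbers $t_0,\dots,t_{2d-1}\in[0,\delta]$ one after the other. Given $t_0,\dots,t_{k-1}$ and $t\geq0$, let $\omega_k(t)$ be the subgraph of $V_0$ formed by the edges with
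\[
\ell_e+\sum_{j<k}t_j\ind_{e\subset V_j}+t\ind_{e\subset V_k}\geq h_1.
\]
Thus $\omega_{k+1}(0)=\omega_k(t_k)$. Isolated vertices count as clusters. A cluster of $\omega_k(t)$ is \textit{crossing} if it meets both $\partial V_0$ and $V_k$. Let $N_k(t)$ be the number of crossing clusters, and $a_k=\E[(N_k(0)-1)_+]$. Always $N_k(t)\leq|\partial V_0|\leq CL^{d-1}$.

Fix $k<2d$. Call a triple $(x,y,y')$ admissible if $(n-k-1)L\leq|x|\leq(n-k-\frac12)L$ and $y,y'\in B_{2r}(x)$. Let $M(t)$ be the number of admissible triples for which $y$ and $y'$ lie in distinct crossing clusters of $\omega_k(t)$.

\medskip
\textit{Many clusters give many triples.} We claim that on $\mathcal E$, for any choice of $t_k$,
\begin{equation}\label{Many}
M(t_k)\geq\tfrac L2\,(N_{k+1}(0)-1)_+.
\end{equation}
Suppose that at least two clusters of $\omega_k(t_k)$ join $\partial V_0$ to $V_{k+1}$. Fix one of them, $\mathcal C$, and an integer $j\in[(n-k-1)L,(n-k-\frac12)L]$. The sphere $\partial B_j$ is connected, so we can walk in it from a vertex of $\mathcal C$ to a vertex of another crossing cluster. On $\mathcal E$, the box $B_r(x)$ meets a crossing cluster for each $x$ on this walk. Let $x$ be the last vertex of the walk for which $B_r(x)$ meets $\mathcal C$. Either $x$ is the final vertex, or the box around the next vertex meets another crossing cluster. In both cases we find a counted triple with $|x|=j$ and $y\in\mathcal C$. Different pairs $(\mathcal C,j)$ give different triples, and \eqref{Many} follows.

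\medskip
\textit{There are few triples on average.} We claim that for large $r$,
\begin{equation}\label{Few}
\int_0^\delta\E[M(t)]\,dt\leq r^Ca_k+1,
\end{equation}
where $C$ does not depend on $b$. Let $S$ be the set of vertices of $V_k$ that are joined to $\partial V_0$ in $\omega_k(0)$ without using an edge contained in $V_k$. A cluster is crossing exactly when it meets $S$. Call \textit{inner} the coordinates of the vertices of $V_k\setminus\partial V_k$ and of the edges contained in $V_k$. The set $S$ depends neither on them nor on $t$. Hence $N_k(t)$ decreases in $t$ and in the inner coordinates.

Put $F=\int_0^\delta N_k(t)\,dt$. Raising the heights of all the edges of $V_k$ by $s$ lowers $F$ by
\[
\int_0^sN_k(t)\,dt-\int_\delta^{\delta+s}N_k(t)\,dt\leq s\,(N_k(0)-1)_+,
\]
because $N_k(t)\geq N_k(0)\wedge1$. So $F$ is Lipschitz in the inner coordinates, and almost surely
\begin{equation}\label{Grad}
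\sum_{i\text{ inner}}|\partial_iF|\leq2(N_k(0)-1)_+.
\end{equation}

Fix an admissible triple. Let $F'$ be defined like $F$ after adding an edge between $y$ and $y'$ to each $\omega_k(t)$. It is also decreasing in the inner coordinates. The difference $F-F'$ is the Lebesgue measure of the set of $t\in[0,\delta]$ at which the triple is counted. Set
\[
g=1\wedge\tfrac2\delta\big(T_{B_{4r}(x)}(y,y')-h_1\big)_+.
\]
Then $F=F'$ on $\{g>0\}$. Let $U=B_{5r}(x)$, and let $\mathcal F$ be generated by the coordinates not in $U$. By \eqref{Harm}, the event $\mathcal H=\{|u^U|\leq\delta/4\text{ on }B_{4r}(x)\}$ has probability at least $1-e^{-c\sqrt r}$. By \eqref{Contra}, Lemma \ref{Join} applies at scale $2r$ and level $h_0$. Hence, with probability at least $r^{-C}$, the height $T_{B_{4r}(x)}(y,y')$ computed from $\psi^U$ is at least $h_0-\delta/4$. It follows that $\E[g\mid\mathcal F]\geq r^{-C}$ on $\mathcal H$. Apply Lemma \ref{Assoc} to $-F$ and $-F'$, conditionally on $\mathcal F$. We obtain
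\[
\E[F-F']\leq r^C\sum_{i\text{ in }U}\E|\partial_iF|+e^{-c\sqrt r}.
\]
There are at most $CL^dr^{2d}$ admissible triples, and each inner coordinate occurs on the right for at most $Cr^{3d}$ of them. Summing and using \eqref{Grad} proves \eqref{Few}.

\medskip
\textit{Conclusion.} Choose $t_k$ with $\E[M(t_k)]\leq\delta^{-1}(r^Ca_k+1)$. By \eqref{Many},
\[
a_{k+1}\leq\frac{2(r^Ca_k+1)}{\delta L}+CL^{d-1}\P_0(\mathcal E^c)\leq L^{-1/2}(a_k+1),
\]
once $b$ is fixed large enough. Since $a_0\leq CL^{d-1}$, we get $a_{2d}\leq CL^{-1/2}$.

Let $h'=h_0-\delta/2$ and $h''=h_1-2d\delta-\delta/2$. Let $E_s$ be the event that
\begin{itemize}
\item some path of height at least $h'+s$ joins $B_L$ to $B_{2nL}^c$, and
\item any two paths in $V_0$ from $B_{2L}$ to $\partial V_0$ of height at least $h'-s$ are joined in $V_0$ by a path of height at least $h''+s$.
\end{itemize}
This family is stable and depends on the coordinates in $B_{\kappa L}$. The event $E_{\delta/2}$ contains $\mathcal E\cap\{N_{2d}(0)\leq1\}$, whose probability tends to $1$. As $L^{-1/4}\leq\delta/2$, Lemma \ref{Renorm} gives an infinite path of $0$-good vertices in $L\Z^d$. For two neighbouring good vertices, the paths given by the first condition are joined by the second. So there is an infinite path of height at least $h''=h_*+\delta/2$. This contradicts the definition of $h_*$.
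\end{proof}

\section{Convergence of the critical levels}\label{SecConv}

We can now state and prove the main result.

\begin{thm}[Shift of the critical level]\label{Main}
Let $d\geq3$. There are $m_0>0$ and $C<\infty$ such that, in both the discrete and the metric graph model,
\[
|h_*(m)-h_*|\leq C\eps(m)\qquad\text{for all }0<m\leq m_0.
\]
Moreover, $\theta_m(h-C\eps(m))\geq\theta_0(h)$ for all such $m$ and all $h\in[h_*-\frac12,h_*]$.
\end{thm}

\subsection{Reduction to an estimate at the bottleneck}

Let $m$ be small, let $r=r(m)$ and $R=R(m)$ be as in Proposition \ref{Poly}, and let $N>2R$. Let $\chi$ be a smooth increasing function, equal to $0$ below $h_*-1$ and to $1$ above $h_*+1$. We study
\[
T_N=T(\{0\},B_N^c),\qquad f=\chi(T_N)=\max_{\gamma}\min_{e\in\gamma}\chi(\ell_e),\qquad I=\E_m[\chi'(T_N)],
\]
where $\gamma$ runs over the paths from $0$ to $B_N^c$. Write $\partial_x$ and $\partial_e$ for the derivatives in $\phi_x$ and $\zeta_e$. Almost surely they are non-negative and satisfy
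\begin{equation}\label{SumDer}
\sum_x\partial_xf=\chi'(T_N),\qquad\sum_e\partial_ef\leq\chi'(T_N).
\end{equation}
The gradient of $T_N$ is carried by the lowest point of a best path. Working with such a threshold in place of a crossing event is a device used, for instance, in \cite{MRV}.

We distinguish two situations:
\begin{itemize}
\item[(a)] $\chi=1$ on $[h_*-2C_2\eps(m),\infty)$;
\item[(b)] $\chi=0$ on $(-\infty,h_*+2C_2\eps(m)]$.
\end{itemize}

\begin{lemma}[The field at the bottleneck]\label{Pass}
Let $D=\sum_x\E_m[Z_x\,\partial_xf]$, with $Z$ as in Lemma \ref{Coupling}. There is $C_3$, independent of $m$, $N$ and $\chi$, such that for small $m$,
\[
D\leq C_3m^{-2}\eps(m)\,I\quad\text{in case (a)},\qquad D\geq-C_3m^{-2}\eps(m)\,I\quad\text{in case (b)}.
\]
\end{lemma}

We postpone its proof and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $K\geq\max(2C_2,4C_3)$ be a constant so large that the right-hand side of \eqref{Sandwich}, for the box of radius $3R(m)+1$, tends to $0$ with $m$. Take $m_0$ so small that Lemma \ref{Pass} holds on $(0,m_0]$, that $\eps'(t)\geq\eps(t)/(4t)$ there, and that $(K+2)\eps(m_0)\leq1/2$.

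Fix $m\leq m_0$ and put $\beta=\eps(m)$. Let $\chi_0$ be smooth and increasing, equal to $0$ below $0$ and to $1$ above $\beta$. Take $m_1\in(0,m)$ and $N=3R(m_1)$, so that $N>2R(t)$ for all $t\in[m_1,m]$. For a differentiable function $H$, put
\[
\Theta(t)=\E\big[\chi_0\big(T_N(\phi^t)-H(t)\big)\big],\qquad t\in[m_1,m].
\]
This is the mean of a Lipschitz function of a finite Gaussian vector. The vector has a density and is differentiable in $L^2$. By Lemma \ref{Coupling}, \eqref{SumDer} and dominated convergence,
\begin{equation}\label{Deriv}
\Theta'(t)=-tD-H'(t)I,
\end{equation}
where $D$ and $I$ are computed with mass $t$ and $\chi=\chi_0(\cdot-H(t))$.

\medskip
\textit{Below the critical level.} Let $h\in[h_*-\frac12,h_*]$ and $H(t)=h-\beta-K\eps(t)$. We are in case (a), so $\Theta'(t)\geq(K\eps'(t)-C_3\eps(t)/t)I\geq0$. Using \eqref{Sandwich} at the mass $m_1$, we get
\[
\P_m(T_N\geq H(m))\geq\Theta(m)\geq\Theta(m_1)\geq\P_{m_1}\big(T_N\geq h-K\eps(m_1)\big)\geq\theta_0(h)-o(1)
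\]
as $m_1\to0$. In this limit $N\to\infty$, so $\theta_m(h-(K+1)\eps(m))\geq\theta_0(h)$. This is the second claim. Letting $h\uparrow h_*$ gives $h_*(m)\geq h_*-(K+1)\eps(m)$.

\medskip
\textit{Above the critical level.} Let $H(t)=h_*+\beta+K\eps(t)$. We are in case (b), and now \eqref{Deriv} gives $\Theta'\leq0$. Hence
\[
\theta_m(H(m)+\beta)\leq\Theta(m)\leq\Theta(m_1)\leq\P_{m_1}(T_N\geq H(m_1))\leq\P_0(T_N\geq h_*+\beta)+o(1).
\]
As $m_1\to0$, the right-hand side tends to $\theta_0(h_*+\beta)=0$. So $h_*(m)\leq h_*+(K+2)\eps(m)$.
\end{proof}

\subsection{Opening and closing boxes}

For a finite set $Q\subset\Z^d$, define $f^Q$ like $f$, but with $\chi(\ell_e)$ replaced by $1$ on every edge with an endpoint in $Q$. Define $f_Q$ in the same way with the value $0$. These functions are increasing, do not depend on $\phi|_Q$, and satisfy $f_Q\leq f\leq f^Q$. Put $Q_x=B_{r-1}(x)$.

\begin{lemma}[Total influence of boxes]\label{Boxes}
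For small $m$,
\begin{enumerate}
\item $\sum_x\E_m[f^{Q_x}-f]\leq m^{-C}I$ in case (a);
\item $\sum_x\E_m[f-f_{Q_x}]\leq m^{-C}I$ in case (b);
\item $\sum_x\E_m[f^{\{x,x+y\}}-f_{\{x,x+y\}}]\leq Cm^{-2}I$ for every $y\in\Z^d$, in both cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be as in Lemma \ref{Assoc}, and let $g_x$ be its translate by $x$. Suppose that $f'_x$ is increasing and equals $f$ on $\{g_x>0\}$. Sum the bound of that lemma over $x$, and use the last identity in \eqref{Green} together with \eqref{SumDer}. This gives
\begin{equation}\label{Summed}
\pm\sum_x\E_m[f'_x-f]\leq\frac{2\Lambda|J|}{m^2\,\E_m[g]}\,I,
\end{equation}
with the sign $+$ if $g$ is increasing and $-$ if $g$ is decreasing.

(1) Let $f^{y,y'}$ be defined like $f$ after adding an edge of value $1$ between $y$ and $y'$. By considering the first and last visits of a path to $B_r(x)$, we see that
\[
f^{Q_x}-f\leq\sum_{y,y'\in B_r}\big(f^{x+y,\,x+y'}-f\big).
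\]
For fixed $y\neq y'$, take $g=1\wedge m^{-2}(T_{B_{2r}}(y,y')-h_*+2C_2\eps(m))_+$. When $g_x>0$, the added edge can be replaced by a path on which $\chi(\ell_e)=1$, so $f^{x+y,x+y'}=f$. Since $C_2\eps(m)\geq m^2$, Proposition \ref{Poly} gives $\E_m[g]\geq m^C$. Apply \eqref{Summed} and sum over $y,y'$.

(2) Take $g=1\wedge m^{-2}(h_*+2C_2\eps(m)-T(B_r,B_R^c))_+$, so that again $\E_m[g]\geq m^C$. As $N>2R$, no path from $0$ to $B_N^c$ is contained in $B_R(x)$. When $g_x>0$, every such path that visits $B_r(x)$ therefore has an edge with $\chi(\ell_e)=0$. Hence $f_{Q_x}=f$ on $\{g_x>0\}$, and \eqref{Summed} applies.

(3) Let $e$ range over the edges touching $\{0,y\}$. Apply \eqref{Summed} with $g=1\wedge(\min_e\ell_e-h_*-1)_+$ and with $g=1\wedge(h_*-1-\max_e\ell_e)_+$. In both cases $\Lambda=1$ and $|J|\leq C$, and $\E_m[g]\geq c$ by association.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Pass}]
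Let $\eta=(m^2-\Delta)\phi$, so that $\Cov(\eta_w,\phi_z)=\ind_{w=z}$ and $\|\eta_w\|_2\leq C$. Let $\Gamma(x,w)=\sum_yG_m(x,y)G_m(y,w)$. Then
\[
Z_x=Y_x+\sum_{w\notin Q_x}\Gamma(x,w)\eta_w,\qquad\text{where }Y_x=\sum_{w\in Q_x}\Gamma(x,w)\eta_w.
\]
By \eqref{Green} and $r\geq m^{-9}$, the tail $\tau=\sum_{w\notin Q_0}\Gamma(0,w)$ is smaller than any power of $m$. In particular $s=\|Y_x\|_2$ satisfies $c\leq s\leq Cm^{-2}\sigma(m)$.

\medskip
\textit{The distant part.} Let $w\notin Q_x$ and $S=\{x,w\}$. Neither $\eta_w$ nor $f_S$ depends on $\phi_x$. Integration by parts thus gives $\E_m[\eta_w\partial_xf]=\E_m[(f-f_S)\eta_x\eta_w]$. The pair $(\eta_x,\eta_w)$ is independent of $(\phi|_{S^c},\zeta)$, so
\[
|\E_m[\eta_w\partial_xf]|\leq C\,\E_m[f^S-f_S].
\]
By Lemma \ref{Boxes} (3), the contribution of all these terms to $D$ is at most $C\tau m^{-2}I\leq I$ in absolute value.

\medskip
\textit{The local part.} Fix $x$ and let $v(w)=\Gamma(x,w)\ind_{w\in Q_x}=\Cov(Y_x,\phi_w)$. Then $v\geq0$ and $v(x)\geq G_m(x,x)^2\geq c$. We can write $\phi=\phi^\perp+\xi v/s$, where $\xi=Y_x/s$ is a standard Gaussian independent of $\phi^\perp$. Condition on $(\phi^\perp,\zeta)$, and set $F(z)=f(\phi^\perp+zv/s)$. This function is increasing and Lipschitz. It stays between $f_{Q_x}$ and $f^{Q_x}$, which do not depend on $z$. Moreover, $F'(\xi)\geq s^{-1}v(x)\,\partial_xf$ almost surely.

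For $z\geq A\geq1$ we have $z\Phi'(z)\leq Ae^{-A^2/2}\Phi(z)$. Therefore
\[
\int_A^\infty F'(z)\,z\,\Phi'(z)\,dz\leq Ae^{-A^2/2}\int_\R F'(z)\Phi(z)\,dz=Ae^{-A^2/2}\int_\R\big(F(\infty)-F(z)\big)\Phi'(z)\,dz.
\]
Splitting according to whether $\xi\leq A$ or $\xi>A$, and averaging over $(\phi^\perp,\zeta)$, we obtain
\[
\E_m[Y_x\partial_xf]\leq As\,\E_m[\partial_xf]+Cs^2Ae^{-A^2/2}\,\E_m[f^{Q_x}-f].
\]
The same argument on the negative half-line gives
\[
-\E_m[Y_x\partial_xf]\leq As\,\E_m[\partial_xf]+Cs^2Ae^{-A^2/2}\,\E_m[f-f_{Q_x}].
\]
Sum over $x$ the first inequality in case (a), and the second in case (b). By \eqref{SumDer} and Lemma \ref{Boxes}, the sum of the right-hand sides is at most $As(1+Csm^{-C}e^{-A^2/2})I$. Take $A=C'\sqrt{\log(1/m)}$ with $C'$ large. The bound is then at most $2AsI\leq Cm^{-2}\eps(m)I$.
\end{proof}

\section{The exponent on the metric graph, and consequences}\label{SecConseq}

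In this section we show that the exponent in Theorem \ref{Main} cannot be improved on the metric graph. We then restate the theorem as a bound on a length.

\subsection{A matching lower bound}

Recall that $h_*=0$ on the metric graph. The proof below uses two exact tools that are missing in the discrete model. One is Lupu's two-point formula. The other is the exploration martingale of \cite{LW,DPR23}.

\begin{prop}\label{Lower}
In the metric graph model, for small $m$,
\[
h_*(m)\leq-c\max\Big\{m^{(d-2)/2}\big(\log(1/m)\big)^{-d/2},\ m^2\Big\}.
\]
\end{prop}

\begin{proof}
\textit{The first bound.} By \cite[Proposition 5.2]{Lupu}, two vertices $x,y$ lie in the same sign cluster of $\tilde\phi$ with probability $\frac2\pi\arcsin(G_m(x,y)/G_m(0,0))$. Let $r=\lceil Km^{-1}\log(1/m)\rceil$, with $K$ a large constant, and let $T=T(B_r,B_{3r}^c)$. By \eqref{Green} and a union bound, $\P_m(T\geq0)\to0$ as $m\to0$.

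Take a function $u$ equal to $1$ on $B_{3r+1}$ and supported in $B_{5r}$, with $\langle u,(m^2-\Delta)u\rangle\leq Cm^2r^d$. Put $t=(m^2r^d)^{-1/2}$. The Cameron--Martin formula for the shift $tu$ and the Cauchy--Schwarz inequality give
\[
\P_m(T\geq-t)\leq C\,\P_m(T\geq0)^{1/2}\longrightarrow0.
\]
For $K$ large, $e^{-c_1mr}\leq t/2$. Lemma \ref{Renorm}, applied to $E_s=\{T<-t/2-s\}$, shows that $h_*(m)\leq-t/2$.

\medskip
\textit{The second bound.} The Dirichlet form of $\tilde\phi$ is $\int(u')^2+m^2\sum_{x\in\Z^d}u(x)^2$. Let $\mathcal K$ be a compact connected subset of the metric graph, and $e_{\mathcal K}$ its equilibrium measure for this form. This is a non-negative measure on $\mathcal K$ of total mass $\capa(\mathcal K)$. It gives weight at least $m^2$ to each vertex of $\mathcal K$.

Fix $t>0$ and let $\widetilde B_N$ be the metric graph of $B_N$. Let $\mathcal K$ be the component of $0$ in $\{\tilde\phi\geq-t\}\cap\widetilde B_N$, possibly empty, and let $n$ be its number of vertices. Then $\capa(\mathcal K)\leq C_4n$. The variable $(e_{\widetilde B_N},\tilde\phi)$ is a centred Gaussian of variance $\capa(\widetilde B_N)$. Condition on $\mathcal K$ and the field on it. By the strong Markov property \cite{Lupu}, this variable is then Gaussian with mean $(e_{\mathcal K},\tilde\phi)$ and variance $\capa(\widetilde B_N)-\capa(\mathcal K)$. Hence
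\begin{equation}\label{Mart}
1=\E_m\Big[e^{t(e_{\mathcal K},\tilde\phi)-t^2\capa(\mathcal K)/2}\Big]\geq\E_m\Big[e^{tm^2\Sigma-3C_4t^2n/2}\Big],\qquad\Sigma=\sum_{x\in\mathcal K\cap\Z^d}(\phi_x+t).
\end{equation}
Here we used that $\tilde\phi+t\geq0$ on $\mathcal K$.

Let $c_2>0$. If $\Sigma<c_2n$, then at least half of the vertices of $\mathcal K$ satisfy $|\phi_x+t|\leq2c_2$. Given the other values, $\phi_x$ has variance $1/(2d+m^2)$. So this inequality holds at $k$ prescribed vertices with probability at most $(Cc_2)^k$. There are at most $C^j$ connected sets of $j$ vertices containing $0$. Thus, for a small enough constant $c_2$,
\[
\P_m(n\geq N,\ \Sigma<c_2n)\leq2^{-N}.
\]
Now take $t=c_2m^2/(3C_4)$. By \eqref{Mart}, we have $\P_m(n\geq N,\ \Sigma\geq c_2n)\leq e^{-c_2tm^2N/2}$. Letting $N\to\infty$ gives $\theta_m(-t)=0$.
\end{proof}

Together with Theorem \ref{Main}, this identifies the exponent.

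\begin{cor}[Exact exponent on the metric graph]\label{Exact}
In the metric graph model, for every $d\geq3$,
\[
\lim_{m\to0}\frac{\log(-h_*(m))}{\log m}=\min\Big\{\frac{d-2}{2},\,2\Big\}.
\]
\end{cor}

\subsection{The length that decides the phase}

For $h\neq h_*$, let $\xi(h)$ be the infimum of the $L\geq1$ such that, for every $m\leq1/L$, we have $\theta_m(h)>0$ if and only if $\theta_0(h)>0$. Screening the field beyond the length $\xi(h)$ does not change the phase at level $h$.

\begin{cor}[Crossover length]\label{Length}
Let $\nu$ be as in \eqref{nu}. In both models, $\xi(h)\leq|h-h_*|^{-\nu+o(1)}$ as $h\to h_*$. On $\Z^3$, for $h$ close to $h_*$,
\[
\xi(h)\leq C\,|h-h_*|^{-2}\log\frac1{|h-h_*|}.
\]
On the metric graph, $\xi(h)=|h|^{-\nu+o(1)}$ as $h\uparrow0$.
\end{cor}

\begin{proof}
If $m\leq m_0$ and $C\eps(m)<|h-h_*|$, then Theorem \ref{Main} places $h$ on the same side of $h_*(m)$ as of $h_*$. Inverting $\eps$ gives the upper bounds. On the metric graph, let $h<0$ be close to $0$. Proposition \ref{Lower} provides a mass $m=|h|^{\nu+o(1)}$ with $h_*(m)<h$. Then $\theta_m(h)=0<\theta_0(h)$, so $\xi(h)\geq1/m$.
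\end{proof}

\begin{thebibliography}{DGRS23}

\bibitem[AG91]{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \textit{J. Stat. Phys.} 63, 1991.

\bibitem[ALS20]{ALS} J. Aru, T. Lupu and A. Sep\'ulveda. The first passage sets of the 2D Gaussian free field: convergence and isomorphisms. \textit{Comm. Math. Phys.} 375, 2020.

\bibitem[BLM87]{BLM} J. Bricmont, J. L. Lebowitz and C. Maes. Percolation in strongly correlated systems: the massless Gaussian field. \textit{J. Stat. Phys.} 48, 1987.

\bibitem[BT17]{BT} I. Benjamini and V. Tassion. Homogenization via sprinkling. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\bibitem[CD24]{CD1} Z. Cai and J. Ding. One-arm probabilities for metric graph Gaussian free fields below and at the critical dimension. Preprint, 2024.

\bibitem[CD25]{CD2} Z. Cai and J. Ding. One-arm exponent of critical level-set for metric graph Gaussian free field in high dimensions. \textit{Probab. Theory Related Fields} 191, 2025.

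\bibitem[Cer15]{Cerf} R. Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. \textit{Ann. Probab.} 43, 2015.

\bibitem[DGRS23]{DGRS} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \textit{Duke Math. J.} 172, 2023.

\bibitem[DPR18]{DPR18} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. The sign clusters of the massless Gaussian free field percolate on $\Z^d$, $d\geq3$ (and more). \textit{Comm. Math. Phys.} 362, 2018.

\bibitem[DPR23]{DPR23} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. Critical exponents for a percolation model on transient graphs. \textit{Invent. Math.} 232, 2023.

\bibitem[Fen26]{Feng} Y. Feng. Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher. arXiv:2612.24674, 2026.

\bibitem[GRS22]{GRS} S. Goswami, P.-F. Rodriguez and F. Severo. On the radius of Gaussian free field excursion clusters. \textit{Ann. Probab.} 50, 2022.

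\bibitem[KN24]{KN} G. Kozma and S. Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397, 2024.

\bibitem[Lup16]{Lupu} T. Lupu. From loop clusters and random interlacements to the free field. \textit{Ann. Probab.} 44, 2016.

\bibitem[LW18]{LW} T. Lupu and W. Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. \textit{Probab. Theory Related Fields} 171, 2018.

\bibitem[MRV23]{MRV} S. Muirhead, A. Rivera and H. Vanneuville. The phase transition for planar Gaussian percolation models without FKG. With an appendix by L. K\"ohler-Schindler. \textit{Ann. Probab.} 51, 2023.

\bibitem[Mui24]{Mui} S. Muirhead. Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition. \textit{Ann. Probab.} 52, 2024.

\bibitem[New80]{New} C. M. Newman. Normal fluctuations and the FKG inequalities. \textit{Comm. Math. Phys.} 74, 1980.

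\bibitem[Pit82]{Pitt} L. D. Pitt. Positively correlated normal variables are associated. \textit{Ann. Probab.} 10, 1982.

\bibitem[PR15]{PR} S. Popov and B. R\'ath. On decoupling inequalities and percolation of excursion sets of the Gaussian free field. \textit{J. Stat. Phys.} 159, 2015.

\bibitem[Rod17]{Rod} P.-F. Rodriguez. A 0--1 law for the massive Gaussian free field. \textit{Probab. Theory Related Fields} 169, 2017.

\bibitem[RS13]{RS} P.-F. Rodriguez and A.-S. Sznitman. Phase transition and level-set percolation for the Gaussian free field. \textit{Comm. Math. Phys.} 320, 2013.

\bibitem[Sev22]{Sev} F. Severo. Sharp phase transition for Gaussian percolation in any dimension. \textit{Ann. H. Lebesgue} 5, 2022.

\bibitem[Wei84]{Wei} A. Weinrib. Long-range correlated percolation. \textit{Phys. Rev. B} 29, 1984.

\bibitem[WH83]{WH} A. Weinrib and B. I. Halperin. Critical phenomena in systems with long-range-correlated quenched disorder. \textit{Phys. Rev. B} 27, 1983.

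\bibitem[WY26]{WY} W. Wu and S. Yang. A new proof for $\theta(p_c)=0$. arXiv:2612.32129, 2026.

\end{thebibliography}
\end{document}
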